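# Identifying Counterfactual Policies When Judges Disagree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Policy evaluation in judge designs usually assumes that all judges rank defendants identically. Replacing this assumption with a cap on disagreement leaves an identified set that does not shrink as judges are added. We show that point identification can be recovered with many judges, however often they disagree and however their disagreements relate to outcomes. First, the marginal treatment effect model is asymptotically correct for every bounded outcome if and only if nearly all pairs of judges disagree at nearly the same rate. If $K$ judges disagree at rates at most $\delta$, with standard deviation at most $s$ across pairs, the identified set for a quota has width of exact order $\min\{\delta,(s+\delta/K)^{1/3}\}$, up to a $1/K$ term. Second, when judges differ arbitrarily in skill and preferences, pairwise agreement rates identify the policy effect under overlap, or under probit or logit noise. With logit noise, three-judge panels observed under the status quo suffice for every threshold policy, including universal release. We find the exact rate of this extrapolation in the Gaussian signal model, and give a finite-sample confidence interval.

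## 1 Introduction

Researchers often use randomly assigned judges, examiners or doctors to predict what would happen if these decision-makers became more lenient. The standard tool is the marginal treatment effect (MTE) model of Heckman and Vytlacil (2005). It assumes *policy invariance*: all judges share one ranking of defendants, before and after the policy. This implies the monotonicity condition of Imbens and Angrist (1994), against which there is now considerable evidence (Chan et al., 2022; Frandsen et al., 2023; Sigstad, 2023).

Kolesár, Montiel Olea and Roth (2025, henceforth KMR) derive sharp bounds on policy effects without either assumption. For a release quota, these bounds can be trivial. To tighten them, KMR cap the probability that two judges disagree. This leaves a basic question open. Does the identification of policy effects require judges to agree?

In this paper, we show that it does not. We obtain three sets of results. None restricts the potential outcomes beyond boundedness. In particular, outcomes may depend arbitrarily on every judge's private information.

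First, we find the condition that replaces policy invariance when judges are numerous. The MTE model is asymptotically correct for every outcome if and only if the *dispersion* of disagreement rates across pairs of judges vanishes (Proposition 1). Policy invariance is the special case in which the common rate is zero. We also determine the width of the identified set, up to constants, as a function of the level of disagreement, its dispersion, and the number of judges (Proposition 2).

Second, we allow judges to differ systematically, through latent types of any dimension that may be correlated with leniency. We use data on how often judges agree on the same case, which need not contain outcomes. We compute the limiting worst-case width of the identified set and show that it is zero under either of two conditions (Proposition 3). One is overlap. The other is that decisions contain some probit or logit noise, and it permits extrapolation beyond the most lenient judge. With logit noise, the agreement of pairs and triples of judges under the status quo determines all the counterfactual behavior that is needed (Proposition 4).

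Third, we ask how precise the resulting conclusions can be. When overlap is strong, the bounds shrink at rate $K^{-1/2}$ whatever the dimension of the types. Extrapolation is far slower, and we find its exact rate in the Gaussian signal model (Proposition 5). We then give a confidence interval that is valid in finite samples with no restriction on rankings, and that shrinks to a point under the conditions above (Proposition 6).

Our paper relates to work that weakens monotonicity. Stochastic monotonicity (Small et al., 2017), average monotonicity (Frandsen et al., 2023) and independence of skill and leniency (Chan et al., 2022) give two-stage least squares a weighted-average interpretation. Sigstad (2024) characterizes when MTE methods recover particular complier averages. Arnold et al. (2022) extrapolate using assumptions on the outcome curve. Kolesár et al. (2015) use many instruments to average out violations of exclusion, which they assume are orthogonal to the first stage. We derive the analogous orthogonality from decisions alone. Auerbach and Sobel (2026) study what single-judge data reveal about agreement itself.

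We also use several existing ideas. The link between identification and the approximation of a target by observable moments is known (Mogstad et al., 2018; Navjeevan et al., 2023; Goff, 2024), and Lemma 2 is an instance of it. Eckles et al. (2025) obtain identification from noise in regression discontinuity designs, assuming that the noise is unrelated to outcomes. Lemma 1 has the form of the arbitrage pricing bound (Ross, 1976; Chamberlain and Rothschild, 1983), and Proposition 1 is in the spirit of quasi-random graphs (Chung et al., 1989). Our weights resemble kernel mean matching (Huang et al., 2007), with a measured kernel. The interval is bias-aware in the sense of Donoho (1994) and Armstrong and Kolesár (2018). Proposition 5 balances truncation against error amplification, as in Demanet and Townsend (2019).

Section 2 describes the model. Section 3 characterizes when the MTE model is valid, and Section 4 studies agreement data. All proofs are in the appendix.

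## 2 Setup

### 2.1 Observable data and rankings

We use the framework of KMR. Judge $z\in\{1,\dots,K\}$, with $K\ge2$, makes the decision $D(z,a)\in\{0,1\}$ under the status quo ($a=0$) or a counterfactual policy ($a=1$). We call $D=1$ release. Potential outcomes $Y(0),Y(1)$ lie in $[0,1]$. The assigned judge $Z$ is independent of all potential outcomes and decisions, and for simplicity caseloads are equal. We observe $Z$, $D=D(Z,0)$ and $Y=Y(D)$. The parameter of interest is
$$\theta=E[Y(D(Z,1))].$$
Its identified set consists of the values consistent with the data and the maintained assumptions. By its *width* we mean its diameter.

Each judge has her own ranking $V_z$, uniform on $[0,1]$. Let $D_z(t)=\mathbb 1\{V_z\le t\}$ be her decision at release rate $t$. Then
$$D(z,0)=D_z(p_z),\qquad D(z,1)=D_z(q_z),$$
where $p_z$ is her observed leniency and $q_z$ is set by the policy. Such rankings exist whenever the policy moves each judge's decisions in one direction. A quota sets $q_z=\max\{p_z,q\}$, and universal release sets $q_z=1$.

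Define the outcome curves $g_z(t)=E[Y(D_z(t))]$, which are 1-Lipschitz, and let $\bar g=K^{-1}\sum_z g_z$. The data reveal $g_z(p_z)=E[Y\mid Z=z]$, while $\theta=K^{-1}\sum_z g_z(q_z)$.

Policy invariance says that $V_1=\dots=V_K$. All judges then share one curve, whose derivative is the MTE curve. This is what allows one judge's counterfactual to be read off another judge's data.

### 2.2 Disagreement rates

The disagreement between two judges at release rate $t$ is
$$\delta_{zz'}(t)=P(D_z(t)=1,\ D_{z'}(t)=0)\in[0,1/2].$$
It is symmetric in $z$ and $z'$. Let $\bar\delta(t)$ and $s(t)$ be its mean and standard deviation over pairs of distinct judges, and let $s_*=\sup_t s(t)$.

**Assumption 1 (Level and dispersion of disagreement).** For given $\delta\in(0,1/2]$ and $s\in[0,1/4]$, we have $\delta_{zz'}(t)\le\delta$ for all $z,z',t$, and $s_*\le s$.

The first part is a disagreement bound of the kind KMR propose, and is vacuous when $\delta=1/2$. The second part holds with $s=0$ whenever the rankings are exchangeable. Examples include identical rankings, independent rankings, and equicorrelated Gaussian signals. We do not assume exchangeability conditional on outcomes. For instance, one judge may observe $Y(1)$ perfectly.

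## 3 When is the MTE model valid without policy invariance?

**A two-group example.** Suppose a group $A$ of $k$ judges has leniency $q$, and a quota moves the remaining group $B$ of $k'$ judges to $q$. The MTE model predicts that $B$ will reproduce the outcomes of $A$.

Let $S_A$ and $S_B$ be the shares of each group that would release a given defendant under the quota. The prediction error is $E[(Y(1)-Y(0))(S_B-S_A)]$. A cap on disagreement bounds its magnitude by $2\delta$. But its square is also at most
$$E[(S_B-S_A)^2]=2\delta_{AB}-\delta_{AA}-\delta_{BB},$$
where $\delta_{AB}$ averages $\delta_{zz'}(q)$ over $A\times B$, and similarly for the other terms. This is an energy distance (Székely and Rizzo, 2013). Only disagreement between groups *in excess of* disagreement within groups can bias the prediction.

If all pairs disagree at rate $\delta$, the error is at most $\sqrt{\delta(1/k+1/k')}$. With $\delta=0.1$, $k=300$ and $k'=2700$, the bound falls from $0.2$ to $0.019$. The gain requires many judges: at the values in KMR's bail application, the two bounds are similar.

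**The general case.** Let $|c|$ denote the Euclidean norm.

**Lemma 1.** *If $\sum_z c_z=0$, then $\big(\sum_z c_zg_z(t)\big)^2\le(\bar\delta(t)+Ks(t))|c|^2$. In particular,*
$$\sum_z\big(g_z(t)-\bar g(t)\big)^2\le\bar\delta(t)+Ks(t).$$

When $s(t)=0$, the sum is bounded however many judges there are. A bounded outcome cannot be strongly correlated with the idiosyncrasies of many judges at once.

We measure the failure of the MTE model by the distance of the outcome curves from a common curve,
$$\Delta=\sup\ \inf_g\ \frac1K\sum_z\sup_t|g_z(t)-g(t)|.$$
The outer supremum is over all distributions of the potential outcomes given the rankings.

**Proposition 1 (Equal disagreement is necessary and sufficient).** *For every distribution of rankings,*
$$s_*^2/3\ \le\ \Delta\ \le\ 3(s_*+1/K)^{1/3}.$$
*The upper bound holds with $g=\bar g$, which is the outcome curve of a policy-invariant population with the same potential outcomes. Hence, as $K\to\infty$, $\Delta\to0$ if and only if $s_*\to0$.*

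Vytlacil (2002) showed that monotonicity is equivalent to a common latent index. Proposition 1 characterizes when many judges produce outcomes *as if* they shared an index.

We next turn to the identified set. Divide an interval containing all $p_z$ and $q_z$ into bins. Predict each judge's counterfactual outcome by the average of $E[Y\mid Z=z']$ over judges whose $p_{z'}$ lies in the same bin as $q_z$. Let $\tilde\theta$ be the average of these predictions. This is the usual MTE formula, applied to bins.

**Proposition 2 (Width of the identified set).** *Impose Assumption 1.*

*(i) If each bin has length at most $h$ and contains at least $k$ of the $p_z$, then*
$$|\theta-\tilde\theta|\le h+\min\Big\{2\delta,\ \sqrt{2(\delta+Ks)/k}\Big\}.$$

*For the remaining parts, let $p_1,\dots,p_K$ be equally spaced from $p_L$ to $p_H$, where $0<p_L<p_H<1$, and let*
$$\omega=\min\{\delta,\ (s+\delta/K)^{1/3}\}.$$

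*(ii) If all $q_z\in[p_L,p_H]$, the identified set has width at most $10\omega+4/K$.*

*(iii) Consider a quota $q\in(p_L,p_H]$. Suppose the data could have been generated by a policy-invariant population with binary outcomes and $P(Y(d)=1\mid V_1)\in[\kappa,1-\kappa]$ for $d=0,1$. Then the identified set has width at least $c\kappa\omega$, where $c>0$ depends only on $(p_L,p_H,q)$.*

If only the level of disagreement is restricted ($s=1/4$), then $\omega=\delta$, and adding judges never yields point identification. If only the dispersion is restricted ($s=0$, $\delta=1/2$), the width is of order $K^{-1/3}$. The proof shows that assuming fully exchangeable rankings does not improve this rate.

**Remark 1 (Two-stage least squares).** The two-stage least squares estimand is the slope from regressing $g_z(p_z)$ on $p_z$. By Proposition 1, it is within $3(s_*+1/K)^{1/3}/\operatorname{Var}(p_Z)$ of its value in a policy-invariant population, where it is a convex average of treatment effects.

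**Remark 2 (Testable implications).** Monotonicity requires equally lenient judges to have equal mean outcomes. Equal disagreement allows them to differ, so a test of monotonicity may reject when $s_*=0$. But Lemma 1 limits the total variation, and large differences in skill will exceed the limit. The next section covers this case.

## 4 What do agreement rates identify?

We now drop Assumption 1. We suppose instead that we can learn how often judges agree on the same case. Such information comes from judicial panels (Sigstad, 2023), or from audits in which several experts review one file (Agarwal et al., 2023). We assume that the decisions recorded there are those each judge would make alone, on the same population of cases.

### 4.1 Bounds from pairwise agreement

For $d\in\{0,1\}$, let $X^d\in\{0,1\}^{2K}$ stack the indicators $\mathbb 1\{D(z,0)=d\}$, followed by the indicators $\mathbb 1\{D(z,1)=d\}$. The matrix $\Gamma^d=E[X^dX^{d\prime}]$ collects the pairwise agreement rates.

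We imitate counterfactual decisions with a weighted sum of status quo decisions. For weights $w=(w^0,w^1)\in\mathbb R^{2K}$ of any sign, let $c^d=(-w^d,K^{-1}\mathbf 1)$. The imitation error is
$$r_d(w)=c^{d\prime}X^d=\frac1K\sum_z\mathbb 1\{D(z,1)=d\}-\sum_zw_z^d\,\mathbb 1\{D(z,0)=d\}.$$
The corresponding prediction is
$$\theta(w)=\tfrac12+\sum_{d,z}w^d_z\,E\big[(Y-\tfrac12)\mathbb 1\{D=d\}\mid Z=z\big].$$
Writing $\|\cdot\|_j$ for the $L^j$ norm, define
$$W_K=\min_w\sum_d\|r_d(w)\|_1,\qquad R_K=\min_w\sum_d\|r_d(w)\|_2.$$
Then $W_K\le R_K$. Since $\|r_d(w)\|_2^2=c^{d\prime}\Gamma^dc^d$, the quantity $R_K$ depends only on pairwise agreement.

**Lemma 2.** *For every $w$, $|\theta-\theta(w)|\le\frac12\sum_d\|r_d(w)\|_1$. Hence the identified set has width at most $R_K$ if pairwise agreement is known, and at most $W_K$ if the joint distribution of decisions is known. In the latter case, the width is at least $2\kappa W_K$ whenever outcomes are binary and $P(Y(d)=1\mid D(\cdot,\cdot))\in[\kappa,1-\kappa]$ for $d=0,1$.*

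Taking $\kappa=1/2$ shows that $W_K$ is exactly the worst-case width.

### 4.2 Point identification with many judges

**Assumption 2 (Sampled judges).** The triples $\xi_z=(\zeta_z,p_z,q_z)$ are i.i.d., where $\zeta_z$ is a latent type. There is a case characteristic $U$, independent of these draws. Given $U$ and the draws, the rankings are independent with distribution functions $G(t\mid U,\zeta_z)$. Both $U$ and $\zeta$ take values in standard Borel spaces.

The researcher need not know $U$, $\zeta$ or $G$. Types may be infinite-dimensional, and outcomes may depend on the rankings given $U$. The quantities $\theta$, $W_K$ and $R_K$ are defined conditional on the sampled judges.

Let $E_\xi$ average over judges holding $U$ fixed. Define the following functions of $U$:
$$G^1_\xi=G(p\mid U,\zeta),\quad T^1=E_\xi[G(q\mid U,\zeta)],\quad G^0_\xi=1-G^1_\xi,\quad T^0=1-T^1.$$
Let $\mathcal H^d=\{E_\xi[w(\xi)G^d_\xi]:E[w(\xi)^2]<\infty\}$.

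**Assumption 3 (Noisy decisions).** Judge $z$ ranks defendants by $h(U,\zeta_z)+\varepsilon_z$, where $h$ is an arbitrary real-valued function. The $\varepsilon_z$ are i.i.d. standard normal or i.i.d. standard logistic, independent of $U$ and of the draws of judges. The distribution of $p$ given $\zeta$ has no atoms.

Since the scale of $h$ is free, the noise may be arbitrarily small relative to the index. The range of leniencies may be arbitrarily narrow.

**Proposition 3 (Identification under arbitrary heterogeneity).** *Suppose Assumption 2 holds.*

*(i) As $K\to\infty$, in probability,*
$$W_K\to W_\infty=\sum_d\inf_{H\in\mathcal H^d}\|T^d-H\|_1,\qquad R_K\to R_\infty=\sum_d\inf_{H\in\mathcal H^d}\|T^d-H\|_2.$$

*(ii) $R_\infty=0$ if either (a) $q$ lies almost surely in the support of $p$ given $\zeta$, or (b) Assumption 3 holds. In case (b), the rates $q\in[0,1]$ are unrestricted.*

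*(iii) If the distribution of $(\zeta,q)$ has a square-integrable density $w$ with respect to that of $(\zeta,p)$, then $E[R_K]\le3\sqrt{(1+E[w^2])/K}$.*

Without agreement data, overlap within latent types cannot be exploited directly, since we do not know which judges are alike. Part (ii) shows that pairwise agreement supplies the missing information.

### 4.3 Status quo panels suffice

The matrices $\Gamma^d$ involve counterfactual decisions. For universal release these are known. For a quota, an audit could ask judges whom they would release under it. Our next result shows that with logistic noise, no hypothetical questions are needed.

Regard $\xi$ as a judge's label, with values in a standard Borel space, so that her type is an unknown function of $\xi$. Write $G_\xi=G^1_\xi$. Status quo panels reveal the probabilities that two or three judges all release a defendant:
$$k_2(\xi,\xi')=E[G_\xi G_{\xi'}],\qquad k_3(\xi,\xi',\xi'')=E[G_\xi G_{\xi'}G_{\xi''}].$$

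**Proposition 4 (Three-judge panels).** *Consider two specifications of $U$, $h$ and the judges' types, for the same population of labels. Suppose both satisfy Assumptions 2 and 3 with logistic noise, and imply the same $k_2$ and $k_3$ almost everywhere. Then, for almost every pair of judges, they imply the same joint distribution of the two judges' rankings.*

Thus $k_2$ and $k_3$ determine $\Gamma^0$ and $\Gamma^1$ for every choice of counterfactual release rates. By Proposition 3, every such policy is point identified in the limit from status quo data alone. This is a statement about identification, and we do not claim a rate for estimating $\Gamma^d$ in this way.

The intuition is as follows. With noise, a judge's release probability is strictly monotone in her index, so it encodes her whole ranking. With logistic noise, raising her threshold moves $G_\xi$ in the direction $G_\xi-G_\xi^2$. This direction is quadratic, so its inner products with other judges' decisions are determined by pairs and triples.

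### 4.4 How fast is extrapolation?

KMR observe that monotonicity is the least favorable case for learning about universal release. We can quantify the gain from its failure in the equicorrelated version of the Gaussian model that they use for calibration.

**Proposition 5 (Exact rate for universal release).** *Let $p_1,\dots,p_K$ be as in Proposition 2(ii), and let $q_z=1$ for all $z$. Suppose*
$$D(z,0)=\mathbb 1\{\sqrt\rho\,U+\sqrt{1-\rho}\,\varepsilon_z\le\Phi^{-1}(p_z)\},$$
*where $U,\varepsilon_1,\dots,\varepsilon_K$ are independent standard normal. If $\rho=1$, then $W_K=1-p_H$ for all $K$. For each fixed $\rho\in(0,1)$,*
$$W_K=\Big(\frac{\rho}{2-\rho}\Big)^{(1/2+o(1))\log K/\log\log K}.$$

Any amount of noise therefore yields point identification in the limit. But the width shrinks more slowly than any power of $K$, and very slowly when $\rho$ is near one. No method can do better without restricting outcomes. The practical gains from agreement data should thus be largest for policies that stay within the observed range of leniency.

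### 4.5 Inference

Suppose we observe $m\ge1$ independent cases per judge, and let $\hat\theta(w)$ be the sample analog of $\theta(w)$. We also have an independent audit of $2Kn$ randomly sampled cases, without outcomes. For each audited case $l$, we draw $I_l,J_l$ independently and uniformly from the $2K$ judge-policy pairs and record those two decisions. The audit can be far too small to cover every pair of judges.

Let $e_i$ denote the unit vectors, and set
$$\hat\Gamma^d=\frac Kn\sum_l X^d_{l,I_l}X^d_{l,J_l}\big(e_{I_l}e_{J_l}'+e_{J_l}e_{I_l}'\big).$$
For $\alpha\in(0,1)$, let $L=\log(32K^2/\alpha)$ and $\lambda=6K\sqrt{L/n}$. Let $\hat w$ minimize
$$b(w)=\frac12\sum_d\big[c^{d\prime}(\hat\Gamma^d+\lambda I)c^d\big]_+^{1/2}+|w|\sqrt{\frac{\log(4/\alpha)}{2m}}.$$

**Proposition 6 (Finite-sample inference).** *If $n\ge L$, the interval $\hat\theta(\hat w)\pm b(\hat w)$ covers $\theta$ with probability at least $1-\alpha$, for every distribution of decisions and outcomes.*

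*If Assumption 2 holds, $K\to\infty$ and $n/\log K\to\infty$, its length is at most $R_\infty+o_p(1)$. Under the condition of Proposition 3(iii), its length is $O_p\big(K^{-1/2}+(\log K/n)^{1/4}\big)$.*

Overlap and noise affect only the length of the interval. Its coverage does not depend on them.

## References

Abramowitz, M., & Stegun, I. A. (1964). *Handbook of mathematical functions*. National Bureau of Standards.

Agarwal, N., Moehring, A., Rajpurkar, P., & Salz, T. (2023). Combining human expertise with artificial intelligence: Experimental evidence from radiology. NBER working paper.

Armstrong, T. B., & Kolesár, M. (2018). Optimal inference in a class of regression models. *Econometrica*, 86.

Arnold, D., Dobbie, W., & Hull, P. (2022). Measuring racial discrimination in bail decisions. *American Economic Review*, 112.

Auerbach, J., & Sobel, M. E. (2026). Measuring public institutions and their agents. arXiv:2611.10308.

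Chamberlain, G., & Rothschild, M. (1983). Arbitrage, factor structure, and mean-variance analysis on large asset markets. *Econometrica*, 51.

Chan, D. C., Gentzkow, M., & Yu, C. (2022). Selection with variation in diagnostic skill: Evidence from radiologists. *Quarterly Journal of Economics*, 137.

Chung, F. R. K., Graham, R. L., & Wilson, R. M. (1989). Quasi-random graphs. *Combinatorica*, 9.

Demanet, L., & Townsend, A. (2019). Stable extrapolation of analytic functions. *Foundations of Computational Mathematics*, 19.

Donoho, D. L. (1994). Statistical estimation and optimal recovery. *Annals of Statistics*, 22.

Eckles, D., Ignatiadis, N., Wager, S., & Wu, H. (2025). Noise-induced randomization in regression discontinuity designs. *Biometrika*, 112.

Frandsen, B., Lefgren, L., & Leslie, E. (2023). Judging judge fixed effects. *American Economic Review*, 113.

Goff, L. (2024). When does IV identification not restrict outcomes? arXiv:2406.02835.

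Heckman, J. J., & Vytlacil, E. (2005). Structural equations, treatment effects, and econometric policy evaluation. *Econometrica*, 73.

Huang, J., Smola, A. J., Gretton, A., Borgwardt, K. M., & Schölkopf, B. (2007). Correcting sample selection bias by unlabeled data. *Advances in Neural Information Processing Systems*, 19.

Imbens, G. W., & Angrist, J. D. (1994). Identification and estimation of local average treatment effects. *Econometrica*, 62.

Kolesár, M., Chetty, R., Friedman, J., Glaeser, E., & Imbens, G. W. (2015). Identification and inference with many invalid instruments. *Journal of Business & Economic Statistics*, 33.

Kolesár, M., Montiel Olea, J. L., & Roth, J. (2025). Evaluating counterfactual policies using instruments. arXiv:2512.24096.

Mogstad, M., Santos, A., & Torgovitsky, A. (2018). Using instrumental variables for inference about policy relevant treatment parameters. *Econometrica*, 86.

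Navjeevan, M., Pinto, R., & Santos, A. (2023). Identification and estimation in a class of potential outcomes models. arXiv:2310.05311.

Ross, S. A. (1976). The arbitrage theory of capital asset pricing. *Journal of Economic Theory*, 13.

Sigstad, H. (2023). Monotonicity among judges: Evidence from judicial panels and consequences for judge IV designs. Working paper.

Sigstad, H. (2024). Marginal treatment effects and monotonicity. arXiv:2404.03235.

Small, D. S., Tan, Z., Ramsahai, R. R., Lorch, S. A., & Brookhart, M. A. (2017). Instrumental variable estimation with a stochastic monotonicity assumption. *Statistical Science*, 32.

Székely, G. J., & Rizzo, M. L. (2013). Energy statistics: A class of statistics based on distances. *Journal of Statistical Planning and Inference*, 143.

Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. *Foundations of Computational Mathematics*, 12.

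Vytlacil, E. (2002). Independence, monotonicity, and latent index models: An equivalence result. *Econometrica*, 70.

## Appendix A Proofs

We use twice the following consequence of Hölder's inequality:
$$E|S|\ge(ES^2)^{3/2}/(ES^4)^{1/2}.\tag{1}$$

### A.1 Proof of Lemma 1

Since $\sum_zc_z=0$, we have $\sum_zc_zg_z(t)=E[(Y(1)-Y(0))\sum_zc_zD_z(t)]$. Also $E[D_z(t)D_{z'}(t)]=t-\delta_{zz'}(t)$, with $\delta_{zz}(t)=0$. By Cauchy–Schwarz,
$$\Big(\sum_zc_zg_z(t)\Big)^2\le E\Big[\Big(\sum_zc_zD_z(t)\Big)^2\Big]=-\sum_{z,z'}c_zc_{z'}\delta_{zz'}(t).$$
The matrix $(\delta_{zz'}(t))$ equals $\bar\delta(t)(\mathbf 1\mathbf 1'-I)$ plus a matrix of Frobenius norm $\sqrt{K(K-1)}\,s(t)$. The right side is therefore at most $(\bar\delta(t)+Ks(t))|c|^2$. For the second claim, take $c_z=g_z(t)-\bar g(t)$. ∎

### A.2 Proof of Proposition 1

*Upper bound.* Let $Z'$ be an independent, uniformly drawn judge. The variable $V_{Z'}$ is uniform, and giving this ranking to every judge produces the common curve $\bar g$.

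Let $x=s_*+1/K$, which is below one. Let $J=\lceil x^{-1/3}\rceil\le2x^{-1/3}$ and $t_j=(j-\frac12)/J$ for $j=1,\dots,J$. Since $g_z-\bar g$ is 2-Lipschitz,
$$\sup_t|g_z(t)-\bar g(t)|\le\frac1J+\Big(\sum_j(g_z(t_j)-\bar g(t_j))^2\Big)^{1/2}.$$
By Jensen's inequality and Lemma 1, the average over $z$ is at most $1/J+\sqrt{Jx}\le3x^{1/3}$.

*Lower bound.* Fix $t$ and a judge $z'$, and take $Y(0)=0$, $Y(1)=D_{z'}(t)$. Then $g_z(t)=t-\delta_{zz'}(t)$. If $m_{z'}\in[0,1/2]$ is a median of $(\delta_{zz'}(t))_z$, it follows that
$$K^{-1}\sum_z|\delta_{zz'}(t)-m_{z'}|\le\Delta.$$
Averaging over $z'$ and using symmetry gives $K^{-2}\sum_{z,z'}|m_z-m_{z'}|\le2\Delta$. So for some $z_0$, the number $m=m_{z_0}$ satisfies $K^{-1}\sum_{z'}|m_{z'}-m|\le2\Delta$. Hence $K^{-2}\sum_{z,z'}|\delta_{zz'}(t)-m|\le3\Delta$. Each term is at most $1/2$, so
$$s(t)^2\le\frac1{K(K-1)}\sum_{z\ne z'}(\delta_{zz'}(t)-m)^2\le\frac{K}{2(K-1)}\,3\Delta\le3\Delta.\qquad∎$$

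### A.3 Proof of Proposition 2

**Part (i).** Let $t_j$ be the midpoint of bin $j$. Let $A_j$ and $B_j$ be the sets of judges with $p_z$ and $q_z$, respectively, in that bin. There are at most $K/k$ bins. By the Lipschitz property,
$$|\theta-\tilde\theta|\le h+\sum_{j:B_j\neq\emptyset}\frac{|B_j|}K\bigg|\frac1{|B_j|}\sum_{z\in B_j}g_z(t_j)-\frac1{|A_j|}\sum_{z\in A_j}g_z(t_j)\bigg|.$$
Each absolute difference is at most $2\delta$, because $P(D_z(t)\ne D_{z'}(t))\le2\delta$. By Lemma 1, its square is also at most $(\delta+Ks)(1/|A_j|+1/|B_j|)$. The claim follows from Jensen's inequality and
$$\sum_{j:B_j\ne\emptyset}\frac{|B_j|}K\Big(\frac1{|A_j|}+\frac1{|B_j|}\Big)\le\frac2k.$$

**Part (ii).** Let $x=s+\delta/K$, and use $J\le K-1$ bins of equal length. Each contains at least $\lfloor(K-1)/J\rfloor\ge K/(4J)$ judges. So $|\theta-\tilde\theta|\le1/J+\min\{2\delta,\sqrt{8Jx}\}$. Take $J=K-1$ if $\omega=\delta$, and $J=\min\{K-1,\lceil x^{-1/3}\rceil\}$ otherwise. In both cases $|\theta-\tilde\theta|\le2/K+5\omega$.

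**Part (iii).** We perturb the common outcome curve near $q$. We then use the judges' disagreements to cancel the perturbation at every observed leniency.

Let $\ell=p_H-p_L$ and $\gamma=\min\{p_L,1-p_H\}$. We will choose $h\le c_1\delta$, where $c_1>0$ is a small constant depending only on $(p_L,p_H,q)$. In particular, $h\le\min\{\gamma,(q-p_L)/2\}$.

Let $U$ be uniform. Independently across judges, set $V_z=U$ with probability $1-\delta/2$, and otherwise set $V_z=V_z'$. The $V_z'$ are uniform variables, independent of $U$ and of these choices, whose joint distribution is specified below. Define
$$F=\mathbb 1\{q-h<U\le q\}-\mathbb 1\{q<U\le q+h\},\qquad B(t)=(1-\delta/2)(h-|t-q|)_+.$$
Then $E[FD_z(t)]=B(t)$. Let $A=\{z:|p_z-q|<h\}$ and $k=|A|\le2hK/\ell+1$.

We give two constructions in which Assumption 1 holds and there is a variable $\psi\in[-1,1]$ with
$$E[\psi D_z(t)]=B(p_z)\quad\text{for all }z\text{ and all }t\in[p_L,p_H].\tag{2}$$

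*First construction: $h=c_1\min\{\delta,(\delta/K)^{1/3}\}$.* Let the $V_z'$ be independent. The rankings are exchangeable, and every pair disagrees at rate
$$\delta_0(t)=\big(1-(1-\delta/2)^2\big)t(1-t)\le\delta.$$
If $k=0$, take $\psi=0$. Otherwise, let $\eta_z=1$ if judge $z$ uses $V_z'$ and $V_z'\le\gamma$. Let $\eta_z=-1$ if she uses it and $V_z'>1-\gamma$, and let $\eta_z=0$ in all other cases. The $\eta_z$ are i.i.d. and symmetric.

The sum $S=\sum_{z\in A}\eta_z$ has variance $v=\delta\gamma k$ and fourth moment at most $v+3v^2$. By (1),
$$\beta:=\frac{E|S|}{2k}\ge\frac14\min\big\{\delta\gamma,\sqrt{\delta\gamma/k}\big\}\ge h.$$
The last step holds for small $c_1$, since $kh^2\le(2c_1^3/\ell+c_1^2)\delta$.

Draw independent signs $\sigma_z$ with means $B(p_z)/\beta$, and let $\psi=\operatorname{sign}(\sum_{z\in A}\sigma_z\eta_z)$. For $t\in[\gamma,1-\gamma]$,
$$E[D_z(t)\mid\eta,\sigma]=\tfrac12+\tfrac12\eta_z+c(t)\mathbb 1\{\eta_z=0\}$$
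for some number $c(t)$. Since $\psi$ is odd in $\eta$, we get $E[\psi D_z(t)]=\frac12E[\psi\eta_z]$. This is zero for $z\notin A$. By symmetry, it equals $\beta E[\sigma_z]$ for $z\in A$. So (2) holds.

*Second construction: $h=c_1\min\{\delta,s^{1/3}\}$.* Let $\psi$ be a fair sign, independent of $U$ and of the judges' choices between $U$ and $V_z'$. Let $\nu_z=2B(p_z)/(\delta\gamma)$, which lies in $[0,1]$ for small $c_1$. Given $\psi$, let the $V_z'$ be independent with density $1+\psi\nu_z$ on $[0,\gamma]$, $1-\psi\nu_z$ on $(1-\gamma,1]$, and $1$ elsewhere. Each $V_z'$ is then marginally uniform.

With $H(t)=\min\{t,\gamma,1-t\}/\gamma$,
$$E[D_z(t)\mid U,\psi]=(1-\delta/2)\mathbb 1\{U\le t\}+\delta t/2+\psi B(p_z)H(t).$$
This gives (2). For $z\ne z'$ it also gives $\delta_{zz'}(t)=\delta_0(t)-B(p_z)B(p_{z'})H(t)^2\le\delta$. The last term is at most $h^2$ and vanishes unless both judges are in $A$. If $k\le1$, then $s_*=0$. If $k\ge2$, then $k\le4hK/\ell$, so $s_*\le h^2k/K\le4h^3/\ell\le s$.

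*Conclusion.* In either construction, let $Y(0)$ be an independent fair coin. Let $Y(1)$ be binary with conditional mean $\frac12\pm\frac14(F-\psi)$ given all the latent variables. Call these populations $P^\pm$.

By (2), $E[(F-\psi)D_z(p_z)]=0$ for all $z$. So both populations generate the same data as one with fair-coin outcomes. At least $K(q-p_L)/(4\ell)$ judges have $p_z\le q-h$. The two values of $\theta$ therefore differ by
$$\frac1{2K}\sum_{z:p_z<q}\big(B(q)-B(p_z)\big)\ge\frac{(q-p_L)h}{16\ell}.$$

The given data are a mixture of the fair-coin data, with weight $2\kappa$, and the data from another policy-invariant population. Replace the fair-coin component by $P^\pm$. The data are unchanged. Disagreement rates are those of $P^\pm$ multiplied by $2\kappa$, so Assumption 1 holds. The gap in $\theta$ is also multiplied by $2\kappa$. Finally, the larger of the two choices of $h$ is at least $2^{-1/3}c_1\omega$. ∎

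### A.4 Proof of Lemma 2

By random assignment, $\theta-\theta(w)=\sum_dE[(Y(d)-\frac12)r_d(w)]$. This gives the upper bounds.

For the lower bound, let $S_d=K^{-1}\sum_z\mathbb 1\{D(z,1)=d\}$. By finite-dimensional $L^1$–$L^\infty$ duality, there is a function $f_d$ of the decisions with $|f_d|\le1$,
$$E[f_d\mathbb 1\{D(z,0)=d\}]=0\ \text{ for all }z,\qquad E[f_dS_d]=\min_w\|r_d(w)\|_1.$$
Add $\pm\kappa f_d$ to $P(Y(d)=1\mid D(\cdot,\cdot))$ for each $d$, taking the two potential outcomes to be conditionally independent. This preserves the data and the distribution of decisions, and changes $\theta$ by $\pm\kappa W_K$. ∎

### A.5 Proof of Proposition 3

We work in the separable space $L^2$ of functions of $U$. By Fubini's theorem,
$$f\perp\mathcal H^d\iff E_U[fG^d_\xi]=0\text{ for almost every }\xi.\tag{3}$$
Applying (3) to a countable dense subset of $(\mathcal H^d)^\perp$ shows that $G^d_\xi$ lies in the closure of $\mathcal H^d$ for almost every $\xi$.

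**Part (i).** Let $j\in\{1,2\}$, and let $T^d_K$ be the analog of $T^d$ that averages over the $K$ sampled judges. Conditioning on $U$ gives, almost surely and for all $w$,
$$\|r_d(w)\|_j\ge\Big\|T^d_K-\sum_zw^d_zG^d_{\xi_z}\Big\|_j\ge\inf_{H\in\mathcal H^d}\|T^d-H\|_j-\|T^d_K-T^d\|_2.$$
Since $E\|T^d_K-T^d\|_2^2\le1/K$, this proves the lower bounds.

Conversely, take $H=E_\xi[w(\xi)G^d_\xi]$ and set $w^d_z=w(\xi_z)/K$. Condition on $U$ and treat the judges as random. Then $r_d$ is an average of $K$ i.i.d. terms with mean $T^d-H$ and second moment at most $2(1+E[w^2])$. Hence
$$E\|r_d-(T^d-H)\|_2^2\le2(1+E[w^2])/K.\tag{4}$$
Choosing $H$ near the infimum proves the upper bounds.

**Part (ii).** It suffices to show that each $f\perp\mathcal H^d$ is orthogonal to $T^d$. Let $\Psi_\zeta(t)=E_U[fG(t\mid U,\zeta)]$ if $d=1$, and replace $G$ by $1-G$ if $d=0$. The function $G$ is monotone in $t$, lies in $[0,1]$, and has mean $t$. So $|\Psi_\zeta(t)-\Psi_\zeta(t')|\le\|f\|_2|t-t'|^{1/2}$.

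By (3) and continuity, for almost every $\zeta$ the function $\Psi_\zeta$ vanishes on the support of $p$ given $\zeta$. In case (a), it follows that $E[fT^d]=E_\xi[\Psi_\zeta(q)]=0$.

In case (b), let $F$ be the distribution function of the noise. Let $F_\zeta(x)=E_U[F(x-h(U,\zeta))]$, a continuous increasing bijection from $\mathbb R$ to $(0,1)$. Then $G(F_\zeta(x)\mid U,\zeta)=F(x-h(U,\zeta))$. Both choices of $F$ are bounded and holomorphic on a strip around the real axis, so $\Psi_\zeta\circ F_\zeta$ is real analytic. It has uncountably many zeros, because $p$ given $\zeta$ has no atoms. Hence $\Psi_\zeta$ vanishes on $(0,1)$, and by continuity on $[0,1]$. Again $E[fT^d]=0$.

**Part (iii).** Here $T^d=E_\xi[w(\zeta,p)G^d_\xi]$ for both $d$. Apply (4) with $H=T^d$. ∎

### A.6 Proof of Proposition 4

Tildes denote the second specification. Let $\Lambda$ be the logistic distribution function, and define
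$$\gamma_\xi(x)=\Lambda\big(x+\Lambda^{-1}(G_\xi)\big).$$
This is judge $\xi$'s release probability given $U$ after her threshold rises by $x$. The curve $\gamma_\xi$ is real analytic with values in $L^2$, and $\gamma_\xi'=\gamma_\xi-\gamma_\xi^2$.

Leniency has no atoms given type. So in each specification the following holds.

$(*)$ For any set $\Xi$ of judges of full measure and almost every $\xi$, there are uncountably many $x$ such that $\gamma_\xi(x)=G_\eta$ for some $\eta\in\Xi$.

*Step 1: an isometry.* Let $\Xi_0$ be the set of judges for which $(G_\xi,\tilde G_\xi)$ lies in the support of its distribution on the separable space $L^2\times\tilde L^2$. This set has full measure. The differences $k_2-\tilde k_2$ and $k_3-\tilde k_3$ are continuous functions of these $[0,1]$-valued pairs, and vanish almost everywhere. They therefore vanish for all arguments in $\Xi_0$, including repeated ones.

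Let $\mathcal G$ and $\tilde{\mathcal G}$ be the closed spans of $\{G_\xi\}_{\xi\in\Xi_0}$ and $\{\tilde G_\xi\}_{\xi\in\Xi_0}$. Since $k_2=\tilde k_2$, there is a linear isometry $\mathcal T$ from $\mathcal G$ onto $\tilde{\mathcal G}$ with $\mathcal TG_\xi=\tilde G_\xi$.

*Step 2: the isometry preserves squares.* By $(*)$ and analyticity, for almost every $\eta$ the whole curve $\gamma_\eta$ lies in $\mathcal G$. Hence $G_\eta^2=\gamma_\eta(0)-\gamma_\eta'(0)\in\mathcal G$. Likewise $\tilde G_\eta^2\in\tilde{\mathcal G}$. Let $\Xi_1\subseteq\Xi_0$ be a set of full measure on which both statements hold. For $\eta\in\Xi_1$ and $\xi\in\Xi_0$,
$$\langle\mathcal T(G_\eta^2),\tilde G_\xi\rangle=k_3(\eta,\eta,\xi)=\langle\tilde G_\eta^2,\tilde G_\xi\rangle.$$
So $\mathcal T(G_\eta^2)=\tilde G_\eta^2$.

*Step 3: the isometry preserves threshold shifts.* For almost every $\xi$, the curve $y=\mathcal T\gamma_\xi$ is well defined and analytic. Whenever $\gamma_\xi(x)=G_\eta$ with $\eta\in\Xi_1$, Step 2 gives
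$$y'(x)=y(x)-y(x)^2.$$
By $(*)$, this holds for uncountably many $x$. Both sides are analytic with values in $L^1$, so it holds for all $x$.

The curve $\tilde\gamma_\xi$ solves the same equation with the same value at zero. The equation determines all derivatives at zero recursively. By analyticity, $\mathcal T\gamma_\xi(x)=\tilde\gamma_\xi(x)$ for all $x$.

Letting $x\to\infty$ shows that $\mathcal T1=1$. Therefore $E[\gamma_\xi(x)]=E[\tilde\gamma_\xi(x)]$ and $E[\gamma_\xi(x)\gamma_{\xi'}(x')]=E[\tilde\gamma_\xi(x)\tilde\gamma_{\xi'}(x')]$. The first quantity is the judge's release rate, which ranges over $(0,1)$. The second is the joint distribution function of the two rankings at the corresponding rates. ∎

### A.7 Proof of Proposition 5

Write $D_z=D(z,0)$, so that $W_K=\min_wE|1-\sum_zw_zD_z|$. If $\rho=1$, no judge releases on an event of probability $1-p_H$. Putting unit weight on judge $K$ attains this bound.

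Now let $\rho\in(0,1)$ and $r=\rho/(2-\rho)$. Constants $c,C>0$ depend only on $(\rho,p_L,p_H)$ and may change between lines. Set $X=-\sqrt{\rho/(1-\rho)}\,U$ and $\tau_z=\Phi^{-1}(p_z)/\sqrt{1-\rho}$. Given $X$, the $D_z$ are independent with means $\Phi(X+\tau_z)$. Also $|\tau_z|\le C$ and $\tau_{z+1}-\tau_z\ge c/K$.

Let $\phi=\Phi'$. Let $H_n$ be the Hermite polynomials, with $\sum_nH_n(y)u^n/n!=e^{2yu-u^2}$, and let $\mathit{He}_n(x)=2^{-n/2}H_n(x/\sqrt2)$. We use three standard facts.

- The functions $\psi_n(y)=(2^nn!\sqrt\pi)^{-1/2}H_n(y)e^{-y^2/2}$ form an orthonormal basis of $L^2(\mathbb R)$, and $|\psi_n|\le1$ (Abramowitz and Stegun, 1964, 22.14.17).
- We have $\int y^2\psi_n^2=n+\frac12$, so $\int|\psi_n|\le C\sqrt{n+1}$ by Cauchy–Schwarz.
- We have $\Phi^{(n+1)}=(-1)^n\mathit{He}_n\phi$, so $|\Phi^{(n+1)}|\le C\sqrt{n!}$ by the first fact.

**Step 1: removing the noise.** Let $A(w)=E|1-\sum_zw_z\Phi(X+\tau_z)|$. We claim that
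$$\max\{A(w),\,c|w|\}\le E\Big|1-\sum_zw_zD_z\Big|\le A(w)+|w|.\tag{5}$$
Let $S=\sum_zw_z(D_z-\Phi(X+\tau_z))$. The upper bound follows from $ES^2\le|w|^2$, and the lower bound $A(w)$ from Jensen's inequality.

Given $X$ with $|X|\le1$, the variable $S$ has mean zero, variance at least $c|w|^2$, and fourth moment at most $4|w|^4$. By (1), its mean absolute value is at least $c|w|$. Any mean-zero $S$ satisfies $E|b-S|\ge\max\{|b|,E|S|-|b|\}\ge E|S|/2$ for all constants $b$. This proves (5).

**Step 2: an approximation problem.** Let
$$d_N=\inf E|1-a\Phi(X)-P(X)\phi(X)|,$$
where the infimum is over $a\in\mathbb R$ and polynomials $P$ of degree below $N$. We claim that $d_N=r^{N/2+o(N)}$. We also claim that this order is attained with $a=0$ and
$$P=\sum_{k<N}a_k\mathit{He}_k,\qquad|a_k|\le C^N/\sqrt{k!}.\tag{6}$$

The density of $X/\sqrt\rho$ is proportional to $\nu(y)=e^{-(1-\rho)y^2/2}$. The functions $P(\sqrt\rho y)\phi(\sqrt\rho y)\nu(y)$ make up the span of $\psi_0,\dots,\psi_{N-1}$. Define
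$$b_n=\int\nu\psi_n,\qquad b_n'=\int\big(\Phi(\sqrt\rho y)-\tfrac12\big)\nu(y)\psi_n(y)\,dy.$$
Gaussian integration gives, with $c_\rho=\sqrt{2\pi/(2-\rho)}$,
$$\int\nu(y)e^{-y^2/2+2yu-u^2}dy=c_\rho e^{ru^2}$$
and
$$\begin{aligned}\int\big(\Phi(\sqrt\rho y)-\tfrac12\big)\nu(y)e^{-y^2/2+2yu-u^2}dy&=c_\rho e^{ru^2}\big(\Phi(\sqrt{2r}\,u)-\tfrac12\big)\\&=c_\rho\sqrt{r/\pi}\;u\int_0^1e^{r(1-v^2)u^2}dv.\end{aligned}$$
Compare coefficients of $u^n$, using $4^k/(2k+1)\le\binom{2k}k\le4^k$ and $\int_0^1(1-v^2)^kdv\ge1/(k+1)$. This yields $b_{2k+1}=b'_{2k}=0$ and
$$\frac{cr^k}{k+1}\le b_{2k}\le Cr^k,\qquad b'_{2k+1}\ge\frac{cr^k}{k+1}.$$

For the lower bound, take $k=\lceil N/2\rceil$. Multiply the approximation error by $\nu$ and integrate against $\psi_{2k}$ and $\psi_{2k+1}$. The results are $(1-a/2)b_{2k}$ and $-ab'_{2k+1}$. Either $|1-a/2|\ge1/2$ or $|a|\ge1$. Since $|\psi_n|\le1$, we obtain $d_N\ge cr^k/(k+1)$.

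For the upper bound, choose $P$ so that $P(\sqrt\rho y)\phi(\sqrt\rho y)\nu(y)=\sum_{n<N}b_n\psi_n(y)$. The error is at most $C\sum_{n\ge N}r^{n/2}\sqrt{n+1}=r^{N/2+o(N)}$. Cauchy's estimate on the circle $|u|=\sqrt n$ gives $|H_n(y)|\le\sqrt{n!}\,e^{2\sqrt n|y|+n}$. Hence $\sum_ka_k^2k!=\int P^2\phi\le C^N$, which proves (6).

**Step 3: lower bound on $W_K$.** Since $W_K\le1$, (5) shows that the optimal weights satisfy $|w|\le C$. So $\sum_z|w_z|\le C\sqrt K$.

Expand $\Phi(x+\tau_z)$ to order $N$ in $\tau_z$. The Taylor polynomial has the form $\Phi(x)+P(x)\phi(x)$ with $\deg P<N$. The remainder is at most $C^N/\sqrt{N!}$, uniformly in $x$. Thus
$$W_K\ge d_N-C^N\sqrt{K/N!}.$$
Fix $\eta\in(0,1)$ and let $N=\lceil(1+\eta)\log K/\log\log K\rceil$. The last term is $K^{-\eta/2+o(1)}$, whereas $d_N=K^{-o(1)}$. So $W_K\ge r^{N/2+o(N)}$.

**Step 4: upper bound on $W_K$.** Let $M=\lfloor(1-\eta)\log K/\log\log K\rfloor$, $N=\lfloor(1-\eta)M\rfloor$ and $Q=\lfloor K/M\rfloor$. Form the $Q$ disjoint groups of judges $\{j,j+Q,\dots,j+(M-1)Q\}$, for $j=1,\dots,Q$.

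Fix one group and relabel its thresholds $\tau_0,\dots,\tau_{M-1}$. Consecutive gaps are at least $c/M$. Its Lagrange basis polynomials therefore satisfy, for complex $|\tau|\le1$,
$$|\ell_i(\tau)|\le\frac{C^M}{(c/M)^{M-1}\,i!\,(M-1-i)!}\le C^M.$$
For large $M$, Hermite's remainder formula gives
$$\Phi(x+\tau)-\sum_i\ell_i(\tau)\Phi(x+\tau_i)=\frac1{2\pi\mathrm i}\oint_{|u|=\sqrt M}\frac{\Phi(x+u)}{u-\tau}\prod_i\frac{\tau-\tau_i}{u-\tau_i}\,du.$$
Since $|\Phi(x+\mathrm iy)|\le1+|y|e^{y^2/2}$ for real $x,y$, the right side has modulus at most $C^MM^{-M/2}$, uniformly in real $x$. Cauchy's estimates on $|\tau|=1$ now give $|\ell_i^{(k)}(0)|\le k!\,C^M$ and
$$\Big|\Phi^{(k)}(x)-\sum_i\ell_i^{(k)}(0)\Phi(x+\tau_i)\Big|\le k!\,C^MM^{-M/2}.$$

For $P$ as in (6), we have $P\phi=\sum_{k<N}(-1)^ka_k\Phi^{(k+1)}$. Let $v_i=\sum_{k<N}(-1)^ka_k\ell_i^{(k+1)}(0)$. Then $|v_i|\le C^M\sqrt{N!}$, and since $N!\le M^N$,
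$$\sup_x\Big|P(x)\phi(x)-\sum_iv_i\Phi(x+\tau_i)\Big|\le C^M\sqrt{N!}\,M^{-M/2}\le K^{-\eta(1-\eta)/2+o(1)}.$$

Average these weights over the $Q$ groups. The resulting vector has $|w|\le C^M\sqrt{N!/K}\le K^{-\eta/2+o(1)}$. Both error terms are negligible relative to $r^{N/2}$. By (5) and Step 2, $W_K\le r^{N/2+o(N)}$. Letting $\eta\to0$ in Steps 3 and 4 completes the proof. ∎

### A.8 Proof of Proposition 6

We use the matrix Bernstein inequality (Tropp, 2012, Theorem 1.4). Let $A_l$ be independent, mean-zero, symmetric $N\times N$ matrices with operator norms at most $B$, and let $\|\sum_lEA_l^2\|\le v$. Then
$$P\Big(\Big\|\sum_lA_l\Big\|\ge t\Big)\le2N\exp\Big(-\frac{t^2/2}{v+Bt/3}\Big).$$

Let $M_l=\frac12X^d_{l,I_l}X^d_{l,J_l}(e_{I_l}e_{J_l}'+e_{J_l}e_{I_l}')$. Then $\hat\Gamma^d=(2K/n)\sum_lM_l$ is unbiased for $\Gamma^d$. Moreover $\|M_l\|\le1$ and $M_l^2\preceq\frac12(e_{I_l}e_{I_l}'+e_{J_l}e_{J_l}')$, so $EM_l^2\preceq I/(2K)$.

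Apply the inequality to $A_l=M_l-EM_l$, with $N=2K$, $B=2$, $v=n$ and $t=3\sqrt{nL}$. Since $n\ge L$, the exponent is at most $-L$. So the event
$$\mathcal E=\{\|\hat\Gamma^d-\Gamma^d\|\le\lambda\text{ for }d=0,1\}$$
has probability at least $1-8Ke^{-L}=1-\alpha/(4K)$. On this event,
$$\Gamma^d\preceq\hat\Gamma^d+\lambda I\preceq\Gamma^d+2\lambda I.\tag{7}$$

*Coverage.* By (7) and Lemma 2, on $\mathcal E$ the first term of $b(\hat w)$ bounds $|\theta-\theta(\hat w)|$. The weights $\hat w$ depend only on the audit. Each case of judge $z$ contributes to $\hat\theta(\hat w)$ a term lying in an interval of length $\max_d|\hat w^d_z|/m$. By Hoeffding's inequality, the second term of $b(\hat w)$ bounds $|\hat\theta(\hat w)-\theta(\hat w)|$ with probability at least $1-\alpha/2$. A union bound gives the coverage claim.

*Length.* Since $|c^d|^2\le|w|^2+1/K$, (7) implies that on $\mathcal E$, for every $w$,
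$$2b(\hat w)\le\sum_d\|r_d(w)\|_2+7\sqrt{1+K|w|^2}\,\Big(\frac Ln\Big)^{1/4}+|w|\sqrt{\frac{2\log(4/\alpha)}m}.$$
Use the weights $w_z^d=w^d(\xi_z)/K$ from the proof of Proposition 3, for which $K|w|^2=O_p(1)$. Both claims then follow from (4) and $P(\mathcal E)\to1$. ∎
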